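# Pop-stack sorting on m-Tamari and ν-Tamari lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generating function of the t-Pop-sortable elements of the m-Tamari lattices for all m and t. It is rational, as Defant conjectured. The case m = 1 is a theorem of Hong. More generally, we prove that for each t one finite weighted automaton counts the t-Pop-sortable elements of every ν-Tamari lattice. We also characterize the image of Pop on every ν-Tamari lattice, and we enumerate it for m-Tamari lattices.

## 1. Introduction

For a finite lattice $L$, define
$$\mathsf{Pop}(x)=\bigwedge\big(\{x\}\cup\{y:y\lessdot x\}\big).$$
An element $x$ is *$t$-sortable* if $\mathsf{Pop}^t(x)=\hat0$.

Let $\nu$ be a lattice path, written as a word in $N$ and $E$. The $\nu$-Tamari lattice $\mathrm{Tam}(\nu)$ of Préville-Ratelle and Viennot [PV] consists of the paths weakly above $\nu$ with the same endpoints. The $m$-Tamari lattice [BP] is $\mathrm{Tam}_n(m)=\mathrm{Tam}((NE^m)^n)$, and $m=1$ gives the Tamari lattice. Let $h_t(\nu)$ be the number of $t$-sortable elements of $\mathrm{Tam}(\nu)$, and put
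$$H_{m,t}(z)=\sum_{n\ge1}h_t\big((NE^m)^n\big)z^n .$$

### Previous results

Defant [D] computed $h_1(\nu)$ for all $\nu$, gave a recursive construction of the 2-sortable elements, and determined $H_{m,2}$. He conjectured that $H_{m,t}$ is rational for all $m,t\ge1$. The analogous statement for permutations is a theorem of Claesson and Guðmundsson [CG]. Hong [H] proved the case $m=1$:
$$H_{1,t}(z)=\frac{z}{1-2z-\sum_{j=2}^tC_{j-1}z^j},\tag{1}$$
where $C_j$ are the Catalan numbers. To my knowledge, the conjecture has remained open for all $m\ge2$, $t\ge3$.

Hong also showed that the image of Pop on the Tamari lattice is counted by Motzkin numbers. Later work on the image covers the type B Tamari lattice [CS], Cambrian lattices [BDH], and ornamentation lattices together with the iterates of Pop on the Tamari lattice [AD]. These papers do not treat $m$-Tamari lattices.

### New results

**Theorem 1.** Let $m,t\ge1$ and $M=\min(m,t)$. For $0\le s<r\le t+1$, let $a_{s,r}$ be the number of integer sequences $(c_s,\dots,c_{r-1})$ with
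$$c_s=0,\qquad 1\le c_{i+1}\le c_i+\min(i,M)\quad(s\le i<r-1).$$
Put $Q_j=z$ for $j>M$, and for $s=M,M-1,\dots,0$ define
$$Q_s=\frac{Q_{s+1}}{1-\sum_{r=s+1}^{t+1}a_{s,r}\,Q_{s+1}Q_{s+2}\cdots Q_r}.\tag{2}$$
Then $H_{m,t}(z)=Q_0$. In particular, Defant's conjecture holds.

For $m=1$ this gives (1). For $m=2$ it gives
$$H_{2,t}(z)=\frac{z}{1-z-\sum_{k=1}^{t-1}\frac1k\binom{3k-2}{k-1}z^k-\sum_{k=1}^{t}\frac1{2k-1}\binom{3k-3}{k-1}z^k}.\tag{3}$$
Another example is $H_{m,3}=z(1-z)/(1-5z+z^2-z^3)$ for all $m\ge3$.

Rationality holds well beyond the conjecture.

**Theorem 2.** For every $t\ge1$ there are square matrices $T_N,T_E$, a row vector $\lambda$ and a column vector $\rho$, all with nonnegative integer entries, such that
$$h_t(\nu)=\lambda\,T_{\nu_1}T_{\nu_2}\cdots T_{\nu_\ell}\,\rho$$
for every lattice path $\nu=\nu_1\cdots\nu_\ell$. Consequently, $\sum_n h_t(\alpha\beta^n\delta)z^n$ is rational for all paths $\alpha,\beta,\delta$.

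This includes the rational Tamari lattices of any fixed slope. Finally, we extend Hong's second theorem.

**Theorem 3.** Let $\mathrm{up}(y)$ be the number of elements covering $y$. For all $m,n\ge1$,
$$\sum_{y\in\mathsf{Pop}(\mathrm{Tam}_n(m))}q^{\mathrm{up}(y)}=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\frac1n\binom nk\binom{mn-k}{n-1-2k}q^{\,n-1-k}.$$

By [DW], this polynomial also counts by size the facets of the canonical join complex, which was recently studied in [M]. Theorem 3 follows from a characterization of the image for every $\nu$ (Proposition 7).

The main new tool is a *probe* that crosses an element while the element is being sorted. Its crossing time satisfies an exact recursion (Proposition 5). This reduces the enumeration to identities between triangular matrices of size $t+1$.

## 2. Configurations

Prefixing $N$ gives an isomorphism $\mathrm{Tam}(\nu)\cong\mathrm{Tam}(N\nu)$. We may therefore assume that $\nu=NE^{g_1}\cdots NE^{g_n}$ with $g_i\ge0$.

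Consider integer arrays $p=(p_{i,j})$ with rows $1\le i\le n$ satisfying
$$n\ge p_{i,1}\ge\dots\ge p_{i,g_i}\ge i .$$
We call $g_i$ the *arity* of row $i$. For $j\le g_i$ we say that *particle* $(i,j)$ is at position $p_{i,j}$. By convention, $p_{i,j}=i$ for $j>g_i$.

For $0\le i\le n$, an *$i$-cut* of $p$ is an integer $x\in[i,n]$ such that all entries in rows $i+1,\dots,x$ are at most $x$. Both $i$ and $n$ are $i$-cuts. We call $p$ a *configuration* if, for every $i$, each entry of row $i$ is an $i$-cut.

We use two known results, both also stated in [H, §3.1].

**Bracket vectors** (Ceballos, Padrol and Sarmiento [CPS]). $\mathrm{Tam}(\nu)$ is isomorphic to the set of configurations, ordered entrywise. The number of particles at position $x$ is the number of east steps of the corresponding path at height $x$. The minimum element is given by $p_{i,j}=i$. In the usual notation, the bracket vector is
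$$(0,\ p_{1,1},\dots,p_{1,g_1},1,\ \dots,\ p_{n,1},\dots,p_{n,g_n},n).$$

**The action of Pop** (Defant [D]). Pop replaces each entry satisfying $p_{i,j}>p_{i,j+1}$ by the largest $i$-cut of $p$ smaller than $p_{i,j}$. It fixes the other entries.

Let $\mathrm{prev}_i(x)$ be the largest $i$-cut of $p$ smaller than $x$, with $\mathrm{prev}_i(i)=i$. Since $p_{i,j+1}$ is an $i$-cut, Defant's rule reads
$$(\mathsf{Pop}\,p)_{i,j}=\max\{\mathrm{prev}_i(p_{i,j}),\ p_{i,j+1}\}.\tag{4}$$
Row $i$ of $\mathsf{Pop}\,p$ depends only on the rows $\ge i$ of $p$. Entries never increase under Pop, so an $i$-cut remains an $i$-cut.

**Lemma 4.** The number $h_t(\nu)$ is unchanged if every $g_i$ is replaced by $\min(g_i,t)$.

*Proof.* By (4), $(\mathsf{Pop}^tp)_{i,1}\ge p_{i,t+1}$. So a $t$-sortable configuration has $p_{i,j}=i$ for $j>t$. With our convention for $j>g_i$, the two lattices have the same $t$-sortable arrays. ∎

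### Products and trees

For configurations $F$ and $G$, let $FG$ be the configuration whose low-numbered rows form $G$ and whose high-numbered rows form a shifted copy of $F$. Thus **products are read from high rows to low rows**. The empty configuration is allowed.

The factorizations of a configuration into two factors correspond to its 0-cuts, and (4) gives $\mathsf{Pop}(FG)=\mathsf{Pop}(F)\,\mathsf{Pop}(G)$. A *tree* is a nonempty configuration whose only 0-cuts are $0$ and $n$. Every configuration is uniquely a product of trees. For $m=1$ this is the decomposition used by Hong.

By the definition of a cut,
$$x\ge1\text{ is a 0-cut}\iff x\text{ is a 1-cut and }x\ge p_{1,1}.\tag{5}$$
Hence $p$ is a tree exactly when $p_{1,1}=n$.

Call row 1 of a tree its *root*, and let $g$ be the arity of the root. The rows in $(p_{1,j+1},p_{1,j}]$ form a shifted configuration $F_j$. This is a bijection between trees with root of arity $g$ and $g$-tuples of configurations. We write $\tau=[F_1,\dots,F_g]$. Deleting the root leaves $F_1\cdots F_g$.

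## 3. Crossing times

Let $F$ be a configuration with $n$ rows. Release a *probe* at position $n$ at time $s\ge0$. Between times $u$ and $u+1$, the probe moves to the largest 0-cut of $\mathsf{Pop}^u(F)$ strictly below its position. Let $\varphi_F(s)$ be the time at which it reaches $0$.

We have $\varphi_\varnothing(s)=s$, and $\varphi_F(s)>s$ if $F\neq\varnothing$. The function $\varphi_F$ is weakly increasing, because each move is weakly increasing in the position. A probe cannot jump over a 0-cut, and cuts persist, so
$$\varphi_{FG}=\varphi_G\circ\varphi_F .$$

**Proposition 5.** Let $\tau=[F_1,\dots,F_g]$.

(a) The tree $\tau$ is $t$-sortable if and only if every $F_j$ is $t$-sortable and
$$\varphi_{F_j\cdots F_g}(j-1)\le t\quad\text{whenever }F_j\cdots F_g\ne\varnothing .$$

(b) Put $\sigma_1=s$ and $\sigma_{j+1}=\varphi_{F_j}(\sigma_j)$. Let $k$ be the least $j\le g$ with $\sigma_j<j$, or let $k=g+1$ if there is none. Then
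$$\varphi_\tau(s)=\sigma_k+1 .$$
Moreover, $\sigma_k=k-1$ if $k\le g$, and $\sigma_k\ge g$ if $k=g+1$.

*Proof.* Let $P_j(u)=(\mathsf{Pop}^u\tau)_{1,j}$ and $p_j=P_j(0)$. Let $C(u)$ be the set of 1-cuts of $\mathsf{Pop}^u\tau$. Up to a shift by 1, this is the set of 0-cuts of $\mathsf{Pop}^u(F_1\cdots F_g)$. For $1\le x\le n$, put
$$f_u(x)=\max\big(\{1\}\cup\{c\in C(u):c<x\}\big).$$
This is weakly increasing in both $x$ and $u$.

By (4), $P_j(u+1)=\max\{f_u(P_j(u)),P_{j+1}(u)\}$. We unroll this recursion, as is standard for queues in series. Induction on $u$ gives
$$P_j(u)=\max_{0\le d\le u}\ \max_{0\le u_1<\dots<u_d<u} f_{u_d}\circ\dots\circ f_{u_1}(p_{j+u-d}).$$
For fixed $d$, the inner maximum is attained at the latest times $u-d,\dots,u-1$.

Define trajectories $Z_j$ by $Z_j(u)=p_j$ for $u\le j-1$, and $Z_j(u+1)=f_u(Z_j(u))$ for $u\ge j-1$. Then
$$P_1(u)=\max_{j\ge1}Z_j(u).\tag{6}$$
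Here the terms with $j>u+1$ do not change the maximum, since they are at most $p_{u+1}=Z_{u+1}(u)$.

(a) If $F_j\cdots F_g$ is empty, then $Z_j$ is constantly 1. Otherwise $Z_j$ is the shifted trajectory of a probe released in $F_j\cdots F_g$ at time $j-1$. It first reaches 1 at time $\varphi_{F_j\cdots F_g}(j-1)$. So (6) shows that $P_1(t)=1$ exactly when the stated inequalities hold. The remaining rows are sorted at time $t$ exactly when every $F_j$ is $t$-sortable.

(b) We have $\sigma_k\ge k-1$. This is trivial for $k=1$, and otherwise $\sigma_k\ge\sigma_{k-1}\ge k-1$. The last assertion of (b) follows.

Define $Y(s)=n$ and $Y(u+1)=f_u(Y(u))$. Then $Y$ first reaches $p_j$ at time $\sigma_j$. Both $Y(u)$ and $Z_j(u)$ lie in $C(u)$. We claim that
$$Z_j(u)<Y(u)\qquad\text{for all }j\text{ and all }s\le u<\sigma_k .\tag{7}$$
There are three cases.

- If $j\ge k$, then $Z_j(u)\le p_k<Y(u)$.
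- If $j<k$ and $u<\sigma_j$, then $Z_j(u)\le p_j<Y(u)$.
- Suppose $j<k$ and $\sigma_j\le u<\sigma_k$. Then $p_j>p_k\ge1$ and $\sigma_j\ge j$, so $Z_j(\sigma_j)<p_j=Y(\sigma_j)$. Now assume that $Z_j(u)<Y(u)$ and $u+1<\sigma_k$. Then $Y(u+1)\ge Z_j(u)$, because $Z_j(u)\in C(u)$. Also $Y(u+1)>1$. Since $Z_j(u+1)$ is either smaller than $Z_j(u)$ or equal to 1, the strict inequality persists.

By (6) and (7), $P_1(u)<Y(u)$ for $s\le u<\sigma_k$. By (5), the probe in $\tau$ therefore follows $Y$ up to time $\sigma_k$. At that time its position is $p_k=Z_k(\sigma_k)\le P_1(\sigma_k)$. By (5) again, its next move is to $0$. ∎

## 4. A triangular system

Fix $t\ge1$ and a set $\Gamma\subseteq\{0,\dots,t\}$. In this section all arities lie in $\Gamma$.

Take noncommuting variables $\xi_g$ for $g\in\Gamma$. Give a configuration with arities $g_1,\dots,g_n$ the weight $w=\xi_{g_n}\cdots\xi_{g_1}$. Then
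$$w(FG)=w(F)w(G),\qquad w([F_1,\dots,F_g])=w(F_1)\cdots w(F_g)\,\xi_g .$$

Matrices and vectors are indexed by $0,\dots,t$. Let $A_{s,r}$ be the total weight of the $t$-sortable trees $\tau$ with $\varphi_\tau(s)=r$. The matrix $A$ is strictly upper triangular. Put $B=(I-A)^{-1}$. Then $B_{s,r}$ is the total weight of the $t$-sortable configurations $F$ with $\varphi_F(s)=r$. Let $B^{(j)}$ be the matrix that agrees with $B$ in rows $s\ge j$ and with $I$ in rows $s<j$.

For $g\in\Gamma$ and $1\le j\le g+1$, call a tuple $(F_j,\dots,F_g)$ *good* if its members are $t$-sortable and
$$\varphi_{F_i\cdots F_g}(i-1)\le t\quad\text{whenever }j\le i\le g\text{ and }F_i\cdots F_g\neq\varnothing .$$
Let $Q^g_j$ be the sum of $w(F_j\cdots F_g)\,\xi_g$ over the good tuples. For $0\le s\le t$, let $W_j^g(s)$ be the same sum restricted to tuples with $\varphi_{F_j\cdots F_g}(s)\le t$. For all $j>g$, we set $Q_j^g=W_j^g(s)=\xi_g$.

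By Proposition 5(a), the total weight of all $t$-sortable configurations is
$$S=\Big(1-\sum_{g\in\Gamma}Q_1^g\Big)^{-1}.\tag{8}$$

**Lemma 6.** The following identities hold:
$$W^g_j(s)=Q_j^g\qquad(s\le j-1),\tag{9}$$
$$W_j^g(s)=\sum_rB_{s,r}W^g_{j+1}(r)\qquad(j\le g,\ s\ge j-1),\tag{10}$$
$$A_{s,r}=\sum_{g\in\Gamma}\big(B^{(1)}\cdots B^{(g)}\big)_{s,r-1}\,Q_r^g\qquad(s<r).\tag{11}$$

*Proof.* Equation (9) follows from the monotonicity of $\varphi$.

For (10), monotonicity shows that $\varphi_{F_j\cdots F_g}(s)\le t$ implies the goodness inequality for $i=j$. So the tuples counted by $W_j^g(s)$ consist of a $t$-sortable $F_j$, with $\varphi_{F_j}(s)=r$ say, followed by a tuple counted by $W^g_{j+1}(r)$.

For (11), let $\tau=[F_1,\dots,F_g]$ satisfy $\varphi_\tau(s)=r\le t$. Take $k$ and $\sigma_1,\dots,\sigma_k$ as in Proposition 5(b), so that $\sigma_k=r-1$. These data do not change when $F_k,\dots,F_g$ are changed.

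We claim that $\tau$ is $t$-sortable if and only if $F_1,\dots,F_{k-1}$ are $t$-sortable and $(F_k,\dots,F_g)$ is good. By Proposition 5(a), it suffices to show that these conditions imply the inequalities with index $i<k$. For such $i$ we have $i-1<\sigma_i$, so
$$\varphi_{F_i\cdots F_g}(i-1)\le\varphi_{F_i\cdots F_g}(\sigma_i)=\varphi_{F_k\cdots F_g}(\sigma_k).$$
If $F_k\cdots F_g$ is empty, the right side is $\sigma_k<t$. Otherwise $k\le g$ and $\sigma_k=k-1$, and the right side is at most $t$ by goodness. This proves the claim.

The $t$-sortable trees with given $g,k,\sigma_1,\dots,\sigma_k$ therefore have total weight
$$B_{\sigma_1,\sigma_2}\cdots B_{\sigma_{k-1},\sigma_k}\,Q_k^g .$$
By Proposition 5(b), either $k=r$ or both $k$ and $r$ exceed $g$. In both cases $Q_k^g=Q_r^g$.

Finally, the products $B_{\sigma_1,\sigma_2}\cdots B_{\sigma_{k-1},\sigma_k}$ that arise are the terms in the expansion of $(B^{(1)}\cdots B^{(g)})_{s,r-1}$. Indeed, $B^{(j)}$ contributes an entry of $B$ while $\sigma_j\ge j$. Once $\sigma_k<k$, all remaining factors act as the identity. ∎

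## 5. Proof of Theorem 1

By Lemma 4 we may assume $m\le t$, so that $M=m$. Take $\Gamma=\{m\}$ and $\xi_m=z$, and drop the superscript $g$. The series $Q_j$ of Section 4 are nonzero, and $Q_j=z$ for $j>m$. We show that they satisfy (2).

Put $\gamma_s=\min(s,m)$. Let $e_s$ be the standard row vectors, and regard each $W_j$ as a column vector.

**Step 1: an equation for $A$.** Let $X$ be the matrix whose only nonzero entries are $X_{s,s+1}=Q_{s+1}$. Then (11) says that $A=B^{(1)}\cdots B^{(m)}X$.

Let $D_j$ be the diagonal projection onto the coordinates $\ge j$. By triangularity, $(B^{(j)})^{-1}=I-D_jA$. Hence
$$X=(I-D_mA)\cdots(I-D_1A)\,A .$$
Multiply on the left by $e_s$. The factors with $j>s$ come first and fix $e_s$. The factors with $j\le s$ act as $I-A$ on row vectors supported in $[s,t]$. So
$$e_s(I-A)^{\gamma_s}A=Q_{s+1}e_{s+1}\qquad(0\le s<t).\tag{12}$$
Equivalently, $e_sA=Q_{s+1}e_{s+1}(I-A)^{-\gamma_s}$. The right side involves only the rows $>s$ of $A$. Thus, given the $Q_j$, equation (12) has a unique strictly upper triangular solution.

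**Step 2: solving for $A$.** Let $\mathbf a$ be the strictly upper triangular matrix indexed by $0,\dots,t+1$ and defined, from the bottom row upwards, by
$$e_s\mathbf a=e_{s+1}(I-\mathbf a)^{-\gamma_s}\qquad(0\le s\le t).\tag{13}$$
Put $b_{s,r}(h)=((I-\mathbf a)^{-h})_{s,r}$. We have
$$(I-\mathbf a)^{-h}-(I-\mathbf a)^{-(h-1)}=\mathbf a(I-\mathbf a)^{-h}.$$
Applying (13) and summing over $h$ gives
$$b_{s,r}(h)=\sum_{c=1}^{h}b_{s+1,r}(c+\gamma_s)\quad(s<r),\qquad b_{r,r}(h)=1 .$$
Since $\mathbf a_{s,r}=b_{s+1,r}(\gamma_s)$, iterating this identity shows that $\mathbf a_{s,r}$ is the number $a_{s,r}$ of Theorem 1.

Define $\widehat A_{s,r}=a_{s,r}Q_{s+1}\cdots Q_r$ for $0\le s<r\le t+1$, with all other entries zero. Then $\widehat A=\Delta^{-1}\mathbf a\Delta$, where $\Delta$ is diagonal with entries $Q_1\cdots Q_s$. So (13) gives
$$e_s(I-\widehat A)^{\gamma_s}\widehat A=Q_{s+1}e_{s+1}\qquad(0\le s\le t).\tag{14}$$
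Deleting the last row and column of $\widehat A$ leaves a solution of (12). By uniqueness, this solution is $A$.

**Step 3: solving for $W_1$.** By (10) and triangularity, $(I-A)W_j$ agrees with $W_{j+1}$ in the coordinates $\ge j-1$, for $1\le j\le m$. Induction on $j$ gives
$$e_s(I-A)^jW_1=W_{j+1}(s)\qquad(0\le j\le m,\ s\ge j-1).\tag{15}$$
Take $j=\gamma_s$. Using (9) when $s\le m$, and $W_{m+1}(s)=z=Q_{s+1}$ when $s>m$, we get
$$e_s(I-A)^{\gamma_s}W_1=Q_{s+1}\qquad(0\le s\le t).$$
This is a unitriangular linear system for $W_1$.

Let $V$ be the vector of row sums of $\widehat A$. Its last coordinate is zero, and (14) gives $e_s(I-\widehat A)^{\gamma_s}V=Q_{s+1}$. So its first $t+1$ coordinates solve the same system. Therefore
$$W_1(s)=\sum_{r=s+1}^{t+1}a_{s,r}Q_{s+1}\cdots Q_r .\tag{16}$$

**Step 4: the recursion.** Let $1\le j\le m$. By (15) and (9),
$$e_{j-1}(I-A)^{j-1}W_1=Q_j,\qquad e_{j-1}(I-A)^{j}W_1=Q_{j+1}.$$
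Subtracting, and applying (12) with $s=j-1$, gives
$$Q_j-Q_{j+1}=e_{j-1}(I-A)^{j-1}AW_1=Q_jW_1(j).$$
Together with (16), this is (2) for $1\le s\le m$.

Finally, $a_{0,1}=1$ and $a_{0,r}=0$ for $r>1$. So (2) defines $Q_0=Q_1/(1-Q_1)$, which equals $H_{m,t}$ by (8). ∎

### Special cases

For $s\ge M$, equation (13) shows that $a_{s,s+k}=[y^k]\theta(y)$, where $\theta=y(1-\theta)^{-M}$. By Lagrange inversion,
$$a_{s,s+k}=\frac1k\binom{(M+1)k-2}{k-1}.$$
For $M=1$ this is $C_{k-1}$, and (1) follows. For $M=2$ we also have
$$a_{1,1+k}=[y^{k-1}](1-\theta)^{-1}=\frac1{2k-1}\binom{3k-3}{k-1},$$
and (3) follows.

There is an independent numerical check. Defant [D] showed that the largest Pop orbits in $\mathrm{Tam}_n(m)$ have size $m+n-1$, and that there are $\frac1{n-1}\binom{(m+1)(n-2)+m-1}{n-2}$ of them. This determines $h_t$ for $t=m+n-3$. For $(m,n)=(2,4),(2,5),(3,3),(3,4)$ the values are $55-7$, $273-30$, $22-3$ and $140-15$. Theorem 1 gives $48$, $243$, $19$ and $125$.

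## 6. Proof of Theorem 2

A series in finitely many noncommuting variables is *$\mathbb N$-rational* if it can be built from polynomials over $\mathbb N$ using sums, products, and the operation $U\mapsto U^*=(1-U)^{-1}$ on series without constant term. The Kleene–Schützenberger theorem [BR, Chapter 1] says that a series is $\mathbb N$-rational if and only if the coefficient of each word $x_1\cdots x_\ell$ is $\lambda T_{x_1}\cdots T_{x_\ell}\rho$, for fixed matrices and vectors over $\mathbb N$.

Take $\Gamma=\{0,\dots,t\}$. Let $\mathcal R$ be the semiring of $\mathbb N$-rational series in $\xi_0,\dots,\xi_t$. We prove the following statement by downward induction on $s$.

> $(I_s)$: The entries in rows $\ge s$ of $A$ and $B$ lie in $\mathcal R$. So do all $Q_j^g$ and $W_j^g(r)$ with $j>s$.

The statement $(I_t)$ holds because row $t$ of $A$ is zero, and because $j>t$ implies $j>g$.

Assume $(I_{s+1})$, where $0\le s<t$. Put $U=A_{s,s+1}$. By (11),
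$$U=\sum_gQ_{s+1}^g.$$

We first show, by induction on $r>s$, that $A_{s,r}$ and $B_{s,r}$ lie in $U\mathcal R$. Both equal $U$ when $r=s+1$. Let $r\ge s+2$. After omitting factors equal to 1, each nonzero term of (11) is the product of

- a factor $B_{s,r'}$ with $s<r'<r$,
- some entries from rows $>s$ of $B$, and
- the series $Q_r^g$,

in this order. Hence $A_{s,r}\in U\mathcal R$. It follows that $B_{s,r}=\sum_{s<r'\le r}A_{s,r'}B_{r',r}$ lies in $U\mathcal R$ as well.

For $g\ge s+1$, equations (9) and (10) now give
$$Q^g_{s+1}=Q_{s+2}^g+\sum_{r>s}B_{s,r}W_{s+2}^g(r)=Q^g_{s+2}+UR_g,\tag{17}$$
where $R_g\in\mathcal R$. The series $R_g$ has no constant term, because no $W^g_{s+2}(r)$ has one. For $g\le s$, we have $Q^g_{s+1}=Q^g_{s+2}$, and we put $R_g=0$.

Summing over $g$ gives $U=\sum_gQ^g_{s+2}+U\sum_gR_g$. Therefore
$$U=\Big(\sum_gQ_{s+2}^g\Big)\Big(\sum_gR_g\Big)^*\in\mathcal R .$$
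So the entries in row $s$ of $A$ and $B$ lie in $\mathcal R$. The same holds for $Q^g_{s+1}$ by (17), and for $W_{s+1}^g(r)$ by (9) and (10). This proves $(I_s)$.

By $(I_0)$ and (8), the series $S$ is $\mathbb N$-rational. Substitute
$$\xi_g\mapsto E^gN\quad(g<t),\qquad \xi_t\mapsto E^*E^tN.$$
The result is an $\mathbb N$-rational series in $N$ and $E$. By Lemma 4, for each path $\nu$ starting with $N$, the coefficient of the reversed word is $h_t(\nu)$.

Apply the Kleene–Schützenberger theorem, and transpose to undo the reversal. This proves the formula for paths starting with $N$. Since $h_t(\nu)=h_t(N\nu)$, replacing $\lambda$ by $\lambda T_N$ proves it for all paths.

Finally, writing $T_\alpha$ for the product of matrices along $\alpha$, we have
$$\sum_{n\ge0}h_t(\alpha\beta^n\delta)z^n=\lambda T_\alpha(I-zT_\beta)^{-1}T_\delta\,\rho,$$
which is rational. ∎

## 7. The image of Pop

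The arities are arbitrary again. A position is *occupied* if some particle is there. A particle at position $x$ is a *leader* if $x<n$ and its index $(i,j)$ is lexicographically smallest among the particles at $x$.

**Proposition 7.** A configuration $y$ lies in the image of Pop if and only if it satisfies the following condition.

> $(*)$ If particle $(i,j)$ is not a leader, then every $i$-cut $c$ with $y_{i,j+1}\le c<y_{i,j}$ is occupied.

*Proof of necessity.* Let $y=\mathsf{Pop}\,p$. We first show that a particle $(i,j)$ that moves, from $v$ to $x<v$ say, is a leader of $y$. Clearly $x<n$. For $j'<j$, (4) gives $y_{i,j'}\ge p_{i,j'+1}\ge v>x$. For $i'<i$, every entry of row $i'$ of $y$ is an $i'$-cut of $p$. But $x$ is not such a cut, since $i'<i\le x<p_{i,j}$. So $(i,j)$ is a leader.

Now let $(i,j)$ be a non-leader of $y$ at position $x$, and let $c$ be an $i$-cut of $y$ with $y_{i,j+1}\le c<x$. The particle did not move and $x>i$, so $p_{i,j}=p_{i,j+1}=x$. In particular $j<g_i$, so the position $y_{i,j+1}$ is occupied.

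Suppose then that $c>y_{i,j+1}$. By (4), $\mathrm{prev}_i(x)<c<x$, so $c$ is not an $i$-cut of $p$. Take the largest $k\in(i,c]$ with $p_{k,1}>c$. Then $c$ is a $k$-cut of $p$, so $y_{k,1}\ge c$. Since $c$ is an $i$-cut of $y$, we also have $y_{k,1}\le c$. Thus particle $(k,1)$ occupies $c$.

*Proof of sufficiency.* Assume $(*)$. Define an array $p$ row by row, from row $n$ down to row 1. Leave the non-leaders of $y$ in place. Move each leader $(i,j)$ to the smallest $i$-cut of $p$ greater than $y_{i,j}$. This is well defined, because $i$-cuts depend only on rows $>i$. Since $p\ge y$, every $i$-cut of $p$ is an $i$-cut of $y$.

We claim that the position $x=y_{i,j}$ of each particle is an $i$-cut of $p$. Certainly $x$ is an $x$-cut. Suppose $x$ is a $k$-cut of $p$, where $i<k\le x$. The particles in row $k$ of $y$ have positions at most $x$. Those at $x$ are not leaders, and the others move at most to $x$. So $x$ is a $(k-1)$-cut of $p$, and the claim follows by induction.

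It follows that
$$p_{i,j+1}\le y_{i,j}\le p_{i,j}.$$
Indeed, $(i,j+1)$ can be a leader only if $y_{i,j+1}<y_{i,j}$, and then it moves at most to the cut $y_{i,j}$. Hence $p$ is a configuration.

We now check that $(\mathsf{Pop}\,p)_{i,j}=y_{i,j}$. For a leader, this follows from (4), since $\mathrm{prev}_i(p_{i,j})=y_{i,j}$. For a non-leader at $x$, it suffices to show that $p_{i,j+1}=x$. Put $x'=y_{i,j+1}$. The case $x'=x$ is clear, so assume $x'<x$.

No position in $[x',x)$ is an $i'$-cut of $y$ for any $i'<i$. So no particle from a row $i'<i$ lies in this interval. By $(*)$, the position $x'$ is occupied. If $j=g_i$, then $x'=i$ and no row could supply such a particle. Hence $j<g_i$, and $(i,j+1)$ is the leader at $x'$.

Thus $c=p_{i,j+1}$ exceeds $x'$. Suppose $c<x$. Then $c$ is an $i$-cut of $p$, hence of $y$, so it is occupied by $(*)$. Its leader lies in a row $k$ with $i<k\le c$, and that leader was moved beyond $c$. This contradicts the fact that $c$ is an $i$-cut of $p$. So $c=x$. ∎

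### Proof of Theorem 3

Now every row has arity $m\ge1$. Call row $i$ *marked* if $y_{i,m}>i$. If row $i$ is unmarked, then position $i$ is occupied. If it is marked, then $i$ is not an $i'$-cut for any $i'<i$, and so position $i$ is unoccupied. Condition $(*)$ therefore says that $(i,m)$ is a leader for every marked row $i$.

By the definition of $\mathrm{Tam}(\nu)$, the elements covering a path correspond to its factors $EN$. These correspond to the occupied positions $x<n$. Row $n$ is never marked, so a configuration with $k$ marked rows has $\mathrm{up}(y)=n-1-k$.

In the recursive decomposition of Section 2, each row $i$ is the root of a subtree $[F_1,\dots,F_m]$. The row is marked exactly when $F_m\ne\varnothing$. Let $K(z,v)$ count the nonempty configurations satisfying $(*)$, with $z$ recording rows and $v$ recording marked rows.

If $m\ge2$, then $(i,m)$ is a leader exactly when $y_{i,m}<y_{i,m-1}$, that is, when $F_{m-1}\ne\varnothing$. So the admissible trees have generating function
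$$z(1+K)^{m-2}(1+K+vK^2),$$
and $K$ is this series multiplied by $1+K$.

If $m=1$, then $(i,1)$ is a leader exactly when its subtree is not the first factor of the product containing it. That product is either the whole configuration or the $F_1$ of its parent. So the first factor of each product must be a single row, and $K=z+K\cdot z(1+vK)$.

In both cases,
$$K=z(1+K)^{m-1}(1+K+vK^2).$$
Lagrange inversion gives
$$[z^nv^k]K=\frac1n\binom nk\,[x^{n-1}]\,x^{2k}(1+x)^{mn-k}=\frac1n\binom nk\binom{mn-k}{n-1-2k}.\qquad∎$$
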